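\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stability of the isothermal jump]
{Asymptotic stability of strong shock profiles and of the isothermal jump for the heat-conductive ideal gas without viscosity}
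\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an ideal gas with heat conduction and no viscosity, a shock beyond a critical Mach number has a discontinuous profile, in which a thermal precursor ends in an isothermal jump. We prove nonlinear asymptotic stability of shock profiles of this system without assuming that they are weak. If the adiabatic exponent $\gamma$ is close to $1$, the result holds at every Mach number other than the critical one. For every $1<\gamma\le5/3$ it holds for all smooth profiles and for a range of discontinuous ones. The perturbations are small in a Sobolev norm, and need not be integrable or have zero mass. We also show, for all $\gamma>1$ and all non-critical Mach numbers, that the absence of nonzero eigenvalues in the closed right half-plane implies nonlinear stability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

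We study plane flows of an ideal polytropic gas that conducts heat but has no viscosity. In the Lagrangian mass coordinate $y\in\R$ they obey
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&v_t-u_y=0,\\
&u_t+p_y=0,\\
&\Big(C_v\theta+\frac{u^2}2\Big)_t+(pu)_y=\kappa\Big(\frac{\theta_y}{v}\Big)_y .
\end{aligned}\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The pressure is $p=R\theta/v$, and $R>0$, $\kappa>0$, $\gamma>1$ and $C_v=R/(\gamma-1)$ are constants.

Long waves of \eqref{sys} move through the gas at the adiabatic sound speed $\sqrt{\gamma R\theta}$, and short waves at the isothermal speed $\sqrt{R\theta}$. This shows in the structure of shocks. Let $M>1$ be the upstream Mach number of a shock, and put
\begin{equation}\label{Mstar}
M_*=\Big(\frac{3\gamma-1}{\gamma(3-\gamma)}\Big)^{1/2}\quad(\gamma<3),\qquad M_*=\infty\quad(\gamma\ge3).
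\end{equation}
If $M<M_*$, the shock has a smooth profile. If $M>M_*$, it has no continuous profile. The gas is then heated to its final temperature in a smooth precursor, and afterwards compressed in a discontinuity called the \emph{isothermal jump}. The phenomenon goes back to Rayleigh \cite{R} and is described in \cite{LL,ZR}.

The existing stability theory for shocks and boundary layers of \eqref{sys} concerns small amplitudes. Fan and Matsumura \cite{FM} treated two weak shocks, and Fan, Gong and Tang \cite{FGT} a contact wave with rarefaction waves. Hou and Fan \cite{HF}, whose paper is our starting point, classified the boundary layers of the inflow problem. They proved that weak layers are stable, also when followed by a rarefaction wave. Recently Guo, Li, Wu and Xu \cite{GLWX} proved the stability of generic Riemann solutions of small amplitude.

More is known when viscosity is present. Weak shocks were treated by Kawashima and Matsumura \cite{KM} and, for artificial viscosity, by Goodman \cite{G}. Mascia and Zumbrun \cite{MZ} reduced the stability of smooth profiles of hyperbolic--parabolic systems, at any amplitude, to an Evans function condition. Isentropic shocks are stable at all amplitudes \cite{VY,HH}. For the full Navier--Stokes equations the Evans condition was studied numerically in \cite{HLZ}. Humpherys \cite{H} has just proved it for sufficiently strong shocks, in a bounded range of the ratio of conductivity to viscosity. In \eqref{sys} this ratio is infinite. Profiles with a subshock have been studied for hyperbolic balance laws, see Yang and Zumbrun \cite{YZ} and B\"arlin \cite{B}. We know of no earlier nonlinear stability theorem for a profile of \eqref{sys} with an isothermal jump, or for a smooth one that is not weak.

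It is thus natural to ask whether heat conduction alone stabilizes strong shocks, including those that it cannot smooth out. We prove that it does in the following cases (Theorem \ref{main}):
\begin{itemize}
\item $1<\gamma\le\gamma_0$ and \emph{every} $M\ne M_*$, where $\gamma_0>1$ is an absolute constant;
\item $1<\gamma\le5/3$ and every $M<M_*$, that is, every smooth profile;
\item $1<\gamma\le5/3$ and $M$ in an interval to the right of $M_*$.
\end{itemize}
In the first case the pressure and temperature ratios across the shock are unbounded. We do not compute $\gamma_0$ or the length of the interval. For the remaining non-critical pairs $(\gamma,M)$ we reduce the question to an eigenvalue problem for an ordinary differential equation (Theorem \ref{cond}), which we leave open.

There are three difficulties. First, the coefficients of the eigenvalue problem vary by a large amount, and the upstream state degenerates as $M\to\infty$. We use anti-derivatives and a decreasing weight, as in \cite{KM,G}. Our weight is the reciprocal of the temperature rise, which is singular upstream. It produces a Hermitian form that increases along solutions.

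Second, the integrated thermal variable is discontinuous at the jump. The energy identity therefore contains a trace of the temperature which the dissipation does not control. Behind the jump we estimate this trace by an auxiliary flow, generated by integration in $x$. Ahead of the jump we show that the acoustic variables are small at high frequency.

Third, the nonlinear problem has a free boundary and no spectral gap. We control slow motions by the relative entropy, with a shift and a large upstream weight. This idea comes from the theory of contraction for extremal shocks \cite{KV}. The other time frequencies are controlled by the resolvent, and no Green function is needed.

Section 2 describes the profiles and states the theorems. Section 3 treats the eigenvalue problem, and Section 4 the nonlinear problem.

\medskip
\noindent\emph{Notations.} We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. For complex numbers, $a\cdot b=\re(a\bar b)$. We put $\R_*=\R$ for a smooth profile, and $\R_*=\R\setminus\{0\}$ for a profile with a jump at $x=0$. The norms of $L^2(\R_*)$ and $H^n(\R_*)$ are $\|\cdot\|$ and $\|\cdot\|_n$. Further,
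\[
f_\pm=f(0\pm),\qquad [f]=f_+-f_-,\qquad \langle f\rangle=\tfrac12(f_++f_-),\qquad \tr f=(f_-,f_+).
\]
For a smooth profile all traces and jump conditions are to be omitted.

\section{Shock Profiles and Main Results}

\subsection{The existence of shock profiles}
We recall the classical construction. By reflection, Galilean invariance and scaling, we may assume that $R=\kappa=1$, that the wave is a function of $x=y+t$, and that the first two equations of \eqref{sys} integrate to
\[
u=v,\qquad p+v=1 .
\]
Thus $\theta=p(1-p)$ along the wave. Put
\[
c=\frac1{\gamma-1},\qquad k=c+\frac12,\qquad d=v-p=\frac{d\theta}{dp}.
\]
Let the subscripts $l$ and $r$ denote the states at $-\infty$ (upstream) and $+\infty$. The energy equation integrates to
\begin{equation}\label{h}
h:=\frac{\theta'}v=c\theta-\frac{p^2}2-\text{const}=k(p-p_l)(p_r-p),\qquad k(p_l+p_r)=c .
\end{equation}
Here $p_l=1/(1+\gamma M^2)$, and $M>1$ means $p_l<p_r$. Wherever the profile is smooth,
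\begin{equation}\label{ode}
p'=\e:=\frac{hv}{d}.
\end{equation}
A discontinuity with speed $-m$ in the mass coordinate has to satisfy
\begin{equation}\label{RH}
[\theta]=0,\qquad m[v]=[u],\qquad m[u]+[p]=0,\qquad [\theta_x/v]=\langle p\rangle[u].
\end{equation}

\begin{Proposition}\label{prof}
If $1<M<M_*$, there is a smooth profile $\bar Z=(\bar v,\bar u,\bar\theta)$, along which $\bar p$ increases from $p_l$ to $p_r<1/2$.

If $M>M_*$, there is a profile $\bar Z$ along which $\bar p$ increases smoothly from $p_l$ to $1-p_r<1/2$ on $x<0$, and $\bar p=p_r$ on $x>0$. It satisfies \eqref{RH} with $m=1$, and
\begin{equation}\label{front}
\bar p_--p_l=\frac1{2k},\qquad (\bar p_+,\bar v_+)=(\bar v_-,\bar p_-),\qquad h_-=\frac{d_*}2,\qquad d_*:=\bar v_--\bar p_->0 .
\end{equation}
In both cases there is $\beta>0$ such that $\bar Z$ and its derivatives approach their limits like $O(e^{-2\beta|x|})$.
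\end{Proposition}

\begin{proof}
By \eqref{h}, $p_r<1/2$ is equivalent to $M<M_*$. In that case $\e$ is positive between its simple zeros $p_l$ and $p_r$. If $p_r>1/2$, solve \eqref{ode} backwards from $p(0)=1-p_r$. Then \eqref{front} follows from \eqref{h}, and it implies \eqref{RH}.
\end{proof}

The boundary layers of \cite{HF} solve the same equation \eqref{ode} on a half-line. At $M=M_*$ the profile has a corner at a characteristic point, and we exclude this case.

\subsection{The perturbation and main results}
Introduce a shift $X(t)$ with $X(0)=0$, and put
\[
x=y+t-X(t),\qquad \sigma=X'(t),\qquad m=1-\sigma,\qquad \Dt=\partial_t+m\partial_x .
\]
Write $(v,u,\theta)=\bar Z(x)+w(t,x)$ with $w=(\phi,\psi,\zeta)$, and $h=\bar\theta'/\bar v$. On $\R_*$, system \eqref{sys} becomes
\begin{equation}\label{pert}
\left\{
\begin{aligned}
&\Dt\phi-\psi_x=\sigma\bar v',\\
&\Dt\psi+(p-\bar p)_x=\sigma\bar u',\\
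&c\Dt\zeta+p\psi_x+(p-\bar p)\bar u'-\Big(\frac{\zeta_x-h\phi}v\Big)_x=c\sigma\bar\theta'.
\end{aligned}\right.
\end{equation}

If $M>M_*$, we impose \eqref{RH} at $x=0$. Then $X$ is the displacement of the jump, and $\sigma=[\psi-\phi]/(d_*-[\phi])$. The linear part of $\sigma$ is $\ell(w)=[\psi-\phi]/d_*$.

If $M<M_*$, the shift is ours to choose. We fix $\chi_0\in C_c^\infty(\R)$ with $\int\chi_0\bar v'\,dx=1$, and set $\sigma=\ell(w)=-\int\chi_0\phi\,dx$.

With $\pi=(\zeta-\bar p\phi)/\bar v$ and $q=(\zeta_x-h\phi)/\bar v$, the linearized problem is $w_t=Lw$, $Bw=0$, where
\begin{equation}\label{L}
\begin{aligned}
Lw&=\big(\psi_x-\phi_x,\ -\psi_x-\pi_x,\ -\zeta_x+c^{-1}(q_x-\bar p\psi_x-\pi\bar u')\big)+\ell(w)\bar Z',\\
Bw&=(B_1w,B_2w)=\big([2\psi-\phi+\pi],\ [q]-\tfrac12[\psi]+d_*\langle\pi\rangle\big).
\end{aligned}
\end{equation}
These operators act on $\mathbb Y=\{w\in (H^1\times H^1\times H^2)(\R_*):[\zeta]=0\}$. Let $\Sigma=\{\re\la\ge0\}\setminus\{0\}$. We call the profile \emph{spectrally stable} if, for each $\la\in\Sigma$, the problem $Lw=\la w$, $Bw=0$ has only the zero solution in $\mathbb Y$.

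The solution space $\mathbb X(0,T)$ consists of the functions $w$ such that, for $i=0,1,2$,
\[
\partial_t^iw\in C([0,T];H^{2-i}(\R_*)),\qquad \partial_t^i\zeta\in L^2(0,T;H^1(\R)),\qquad \partial_t^i\tr w\in L^2(0,T).
\]
We put
\[
E(t)=\|w(t)\|_2+\|w_t(t)\|_1+\|w_{tt}(t)\| .
\]
At $t=0$ the time derivatives are computed from \eqref{pert}. Initial data are \emph{admissible} if $E(0)<\infty$ and if \eqref{RH} and its first time derivative hold at $t=0$. For example, every small $w_0\in H^4$ that vanishes near the jump is admissible, and $E(0)\lesssim\|w_0\|_4$.

\begin{Theorem}\label{main}
There are $\gamma_0\in(1,5/3]$ and, for each $\gamma\in(1,5/3]$, a number $M^\sharp(\gamma)\in(M_*,\infty]$, with
\[
M^\sharp(\gamma)=\infty\quad\text{for }1<\gamma\le\gamma_0,
\]
such that the following holds. Let $1<M<M^\sharp(\gamma)$ and $M\neq M_*$. Then there are $\delta_0,C>0$ such that, for admissible data with $E(0)\le\delta_0$, the problem \eqref{pert}, \eqref{RH} has a unique global solution with $w\in\mathbb X(0,T)$ for every $T$. It satisfies
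\begin{equation}\label{bound}
\sup_{t\ge0}E(t)^2+\int_0^\infty\big(\|w_x\|_1^2+|X'|^2\big)dt\le CE(0)^2,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{conv}
\sup_y\big|(v,u,\theta)(t,y)-\bar Z(y+t-X(t))\big|\to0,\qquad X'(t)\to0 .
\end{equation}
\end{Theorem}

For $M>M_*$ this says that the isothermal jump persists for all time, that no other singularity forms, and that the strength and speed of the jump return to their original values. Theorem \ref{main} is the combination of the next two results.

\begin{Theorem}\label{spec}
There are $\gamma_0$ and $M^\sharp$ as above such that the profile is spectrally stable whenever $1<\gamma\le5/3$, $1<M<M^\sharp(\gamma)$ and $M\ne M_*$.
\end{Theorem}

\begin{Theorem}\label{cond}
Let $\gamma>1$, $M>1$ and $M\ne M_*$. If the profile is spectrally stable, then the conclusions of Theorem \ref{main} hold.
\end{Theorem}

\begin{Remark}
Theorem \ref{cond} assumes nothing at $\la=0$. For smooth profiles it should be compared with \cite{MZ}, which requires integrable perturbations and gives decay rates. We claim no rate, and we do not claim that $X(t)$ converges.
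\end{Remark}

\section{Spectral Analysis}

In this section we prove Theorem \ref{spec}. We drop the bars on the profile. A prime denotes $d/dx$, and a dot over a coefficient denotes $d/dp$. From Section \ref{mono} on we assume $\gamma\le5/3$, that is, $c\ge3/2$ and $k\ge2$. Implicit constants are then independent of $\gamma$, $M$ and $\la$.

\subsection{The integrated system}
Let $L_\infty$ be the limit of the differential part of $L$ at either end state. It is symmetrizable, and no characteristic vector of the Euler system has $\zeta=0$. By \cite{SK,UKS}, its symbol therefore satisfies
\begin{equation}\label{SK}
|e^{tL_\infty(i\xi)}|\le C\exp\Big(-\frac{c_0\xi^2t}{1+\xi^2}\Big),\qquad \xi\in\R,\ t\ge0,
\end{equation}
with positive constants depending on the state.

Since $p\ne v$, the equation $L_\infty w=\la w$ is an ordinary differential system of order four. By \eqref{SK} it has no solution $e^{\mu x}w_0$ with $\mu\in i\R$ when $\la\in\Sigma$. For large real $\la$ the four exponents $\mu$ behave like $\pm\sqrt{cv\la}$ and $-\la/(1\pm\sqrt{p/v})$. Hence, for all $\la\in\Sigma$,
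\begin{equation}\label{count}
\#\{\mu:\re\mu>0\}=1\ \text{ if }p<v,\qquad \#\{\mu:\re\mu>0\}=2\ \text{ if }p>v .
\end{equation}
In particular, eigenfunctions decay exponentially.

Let $w$ be an eigenfunction with $\la\in\Sigma$, and put $\sigma=\ell(w)$. From now on $(\phi,\psi,\zeta)$ denotes $w-(\sigma/\la)\bar Z'$. This function solves the eigenvalue equations without the term $\ell(w)\bar Z'$. It is enough to show that it vanishes. Indeed, then $w=(\sigma/\la)\bar Z'$. For a smooth profile this gives $\sigma=-\sigma/\la$, so $\sigma=0$. For a discontinuous one, $\sigma=0$ follows from the continuity of the third component of $w$.

Define
\[
V=\frac{\psi-\phi}\la,\qquad U=-\frac{\psi+\pi}\la,\qquad W=\frac{q-c\zeta-p\psi}\la,
\]
\[
A=U-V,\qquad Y=\zeta-\theta U-hV .
\]
The equations give $V'=\phi$, $U'=\psi$ and
\begin{equation}\label{int}
\begin{aligned}
d\,U'&=-\zeta-\la(vU+pV),&\qquad A'&=\la V,\\
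W'&=c\zeta+\e U,& Y'&=v(\la W+c\zeta)-\e(d\,U+\dot hV).
\end{aligned}
\end{equation}

The three numerators above vanish on $\bar Z'$. At a jump, \eqref{L} and \eqref{front} therefore give $[V]=[U]=\sigma d_*/\la$, $[W]=d_*\langle U\rangle$ and $[\zeta]=v_-[U]/2$. If symbols without a subscript denote values at $0-$, these relations read
\begin{equation}\label{jump}
A_+=A,\qquad W_+=W+\frac d2(U+U_+),\qquad Y_+=Y+\frac d2(vU_++pU-A).
\end{equation}

\subsection{A monotone quantity}\label{mono}
On the part of the profile where $\e>0$, put
\[
z=p-p_l,\qquad j=k(p_r-p),\qquad D=1-p-p_l,\qquad s=\frac zD,\qquad \alpha=\frac{d}{\theta-\theta_l}.
\]
Then $0<s<1$, and \eqref{h} yields
\begin{equation}\label{id}
\begin{gathered}
\theta-\theta_l=zD,\qquad d=(1-s)D,\qquad kD=j+\tfrac12,\qquad h=zj,\qquad \alpha z=1-s,\\
\dot h=cd-p=j-kz=(1-s)j-\tfrac s2,\qquad \alpha h-\dot h=\tfrac s2,\qquad \e\alpha=\frac{jv}D .
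\end{gathered}
\end{equation}
For a function $g(p)\ge0$, to be chosen, let $f=c(\theta+h)+g$ and
\begin{equation}\label{Psi}
\Psi=\frac{2\,W\cdot Y-v|W|^2-f\,(d|U|^2+p|A|^2)}{\theta-\theta_l}.
\end{equation}
Differentiate with the help of \eqref{int} and \eqref{id}, and substitute $Y=\zeta-(\theta+h)U+hA$. The result is
\begin{equation}\label{dPsi}
(\theta-\theta_l)\Psi'=2\re\la\,\big\{v|W|^2+f(v|U|^2+p|V|^2)\big\}+\cQ ,
\end{equation}
where $\cQ$ is the following form, which does not depend on $\la$:
\begin{equation}\label{Q}
\begin{aligned}
\cQ={}&2c|\zeta|^2+2\,\zeta\cdot\big(-\e\alpha W+(\e+g)U+chA\big)\\
&+\e\big\{N|W|^2+2n\,W\cdot U-s\,W\cdot A+n_U|U|^2+2h\,U\cdot A+n_A|A|^2\big\}.
\end{aligned}
\end{equation}
Its coefficients are
\begin{align*}
N&=1+\alpha v,& n_U&=cd(n+v)+2(c-1)(\theta+h)+(\alpha d+2)g-d\dot g,\\
n&=\alpha\theta_l+\tfrac s2-v,& n_A&=c(pn-h)+(\alpha p-1)g-p\dot g .
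\end{align*}

\begin{Lemma}\label{pos}
In each of the following cases, $\cQ$ is positive definite in $(\zeta,W,U,A)$ wherever $\e>0$, and so is its limit as $p\to p_l$:
\begin{itemize}
\item[(a)] $M\le M_*$ and $g=3h$;
\item[(b)] $M-M_*$ is positive and small, depending on $\gamma$, and $g=3h$;
\item[(c)] $M>M_*$, $k$ exceeds an absolute constant, and $g=\sqrt k\,j(1-kz)$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Case} (a). Here $p_r\le1/2$. This means $d\ge2j/k$, or $(1+s)D\le1/k$. Put $\xi=(1-s)/(1+s)\in(0,1)$. Since $k\ge2$ and $p_l\ge1/4$, we obtain
\begin{equation}\label{bds}
\begin{gathered}
d\le\frac\xi k,\qquad j\le\frac\xi2,\qquad z\le\frac{1-\xi}{2k},\qquad h\le\frac{\xi(1-\xi)}{4k},\qquad p\ge\frac{2-\xi}4,\\
\alpha\ge\frac{2(1-s^2)}s=\frac{8\xi}{1-\xi^2},\qquad \theta_l\ge\frac3{16},\qquad \e\le\frac{kzv}2<\frac{2-\xi}{16}.
\end{gathered}
\end{equation}
As $n=\alpha\theta_l-(1-s+d)/2$, it follows that
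\begin{equation}\label{om}
\omega:=pn\ge\frac{\xi(2-\xi)(1+4\xi+\xi^2)}{16(1-\xi^2)}\ge\frac{\xi(2+7\xi)}{16}\ge h .
\end{equation}
We also have $n=pN-b$ with $b=1+d-s/2$. From $n\le\alpha\theta=p(N-1)\le pN^2/4$ we get $n/N\le\sqrt\omega/2$.

In terms of $W_1=W+(n/N)U$,
\begin{equation}\label{Q1}
\begin{aligned}
\cQ={}&2c|\zeta|^2+2\,\zeta\cdot\big(-\e\alpha(W_1-pU)+\e b_0U+chA\big)\\
&+\e\big\{N|W_1|^2-s\,W_1\cdot A+P|U|^2+2b_1U\cdot A+n_A|A|^2\big\},
\end{aligned}
\end{equation}
where
\[
b_0=1+\frac{3d}v-\frac{\alpha b}N,\qquad 0\le b_1=h+\frac{sn}{2N}\le h+\frac{s\sqrt\omega}4,\qquad P=n_U-\frac{n^2}N .
\]
We claim that
\begin{equation}\label{claims}
|b_0|\le1,\qquad P\ge\alpha\theta j+P_0,\qquad\text{where } P_0:=\frac{2-\xi}8 .
\end{equation}

The bound $b_0\ge-1$ follows from $\alpha b/N\le b/v\le2$. Since $\alpha/N=d/(vd+zD)$, the bound $b_0\le1$ is equivalent to $v(b-3d)\ge3zD$. This holds because
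\[
v(b-3d)\ge\frac12\Big(1-\xi-\frac s2\Big)=\frac{s(3-s)}{4(1+s)}\ge\frac{3s}{4(1+s)^2}\ge3zD .
\]
Next, \eqref{id} gives the identity
\[
P=\alpha\theta j+k\theta(1+s)+\dot h\Big(\frac s2-d\Big)-\frac{ps}2+\frac{3ds}2+2(c+2)h-\frac{b^2}N .
\]
Using $4\theta=1-d^2$ and \eqref{bds}, we have
\begin{align*}
k\theta(1+s)&\ge\frac{1+s}2-\frac{(1-s)d}4,\\
\dot h\Big(\frac s2-d\Big)-\frac{ps}2&\ge-\frac{(1-s)d}2-\frac{s(1+s)}4+\frac{3sd}4 .
\end{align*}
Moreover $b=(1+d)(1-s)+s(\frac12+d)$ and $N\ge(1+d)(1-s^2)/s+1$. By the Cauchy--Schwarz inequality,
\[
\frac{b^2}N\le(1+d)s\xi+s^2\Big(\frac12+d\Big)^2\le s\xi+\frac{s^2}4+\frac{3sd}2 .
\]
Adding these bounds and using $d\le\xi/2$, we find
\[
P-\alpha\theta j\ge\frac12+\frac s4-\frac{s^2}2-s\xi-\frac38(1-s)\xi=\frac14+\frac{\xi(4s^2+s-1)}8\ge P_0 .
\]
This proves \eqref{claims}. Note that $P_0>2\e$ and $P_0\ge(1+s)/8$.

We now estimate the five mixed terms of \eqref{Q1}. By \eqref{id}, $\e\alpha\big(1/v+p^2/(\theta j)\big)=(j+p)/D=c+s/2$. Therefore
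\begin{equation}\label{Y1}
2\e\alpha|\zeta||W_1-pU|\le\e\alpha\big(v|W_1|^2+\theta j|U|^2\big)+\Big(c+\frac s2\Big)|\zeta|^2 .
\end{equation}
The other four satisfy
\begin{align*}
2\e|\zeta||U|&\le\tfrac23|\zeta|^2+\tfrac32\e^2|U|^2,&
2ch|\zeta||A|&\le\tfrac{2c}9|\zeta|^2+\tfrac92ch^2|A|^2,\\
s|W_1||A|&\le|W_1|^2+\tfrac{s^2}4|A|^2,&
2b_1|U||A|&\le\tfrac14P_0|U|^2+4b_1^2P_0^{-1}|A|^2 .
\end{align*}
Since $c/k^2\le3/8$,
\[
\frac{9ch^2}{2\e}\le9chd\le\frac{27}{32}\xi^2(1-\xi),\qquad
\frac{4b_1^2}{P_0}\le\frac{32h^2}{1-s}+s\omega\le\frac{\xi(1-\xi)}4+s\omega .
\]
Also $n_A=c(\omega-h)+\frac32ps-3h\ge\frac32\omega+\frac32ps-\frac92h$. Altogether,
\[
\cQ\ge\frac{1-s}2|\zeta|^2+\frac{3\e}4(P_0-2\e)|U|^2+\e S|A|^2,
\]
where
\[
S=\Big(\frac32-s\Big)\omega+s\Big(\frac{3p}2-\frac s4\Big)-\frac{27}{32}\xi(1-\xi^2).
\]
By \eqref{om} and $\frac{3p}2-\frac s4\ge\frac{4-\xi}8$,
\[
32(1+\xi)S\ge16+(62\xi^3-45\xi)+(27\xi^4-6\xi^2)\ge16-15-\tfrac13>0 .
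\]
As $\cQ=\e N|W|^2$ when $\zeta=U=A=0$, the form is positive definite.

As $p\to p_l$, the quotient $\e/z$ tends to a number $\rho>0$, and $\cQ$ tends to
\[
2c|\zeta|^2-2\rho\,\zeta\cdot W+\rho\big(v|W+pU|^2+\theta j|U|^2+cp\theta|A|^2\big).
\]
This is positive definite by the limit of \eqref{Y1}.

\smallskip
\emph{Case} (b). Ahead of a jump, \eqref{front} gives
\begin{equation}\label{bds2}
z\le\min\Big(p,\frac1{2k}\Big),\qquad \frac{kd}2\le j\le kd,\qquad \frac{kzv}2\le\e\le kzv,\qquad \frac12<v<1 .
\end{equation}
Minimize $\cQ$ over $\zeta$ and multiply by $z/\e$. By \eqref{id} and $h/\e=d/v$, the resulting form in $(W,U,A)$ depends continuously on $(p_l,z,\e)$, up to $z=0$ and up to $d=0$.

Let $M\downarrow M_*$ along a sequence, and take points at which $z$ and $\e$ converge. If the limit of $z$ is less than $1/(2k)$, the limit form is positive definite by (a). Otherwise $\alpha,d,h,n\to0$ and $s\to1$, and the limit of $\e$ is at most $1/4$. The limit form is then a positive multiple of
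\[
|W|^2-W\cdot A+\frac34|A|^2+\Big(\frac{c-1}2-\frac\e{2c}\Big)|U|^2 ,
\]
which is again positive definite. The assertion follows by compactness.

\smallskip
\emph{Case} (c). Now $g\sim\sqrt k\,j$ and $-\dot g\ge k^{5/2}D$. Hence
\[
n_U\ge cd\alpha\theta_l+2(c-1)\theta+(\alpha d+2)g .
\]
To bound $n_A$, note that $c(pn-h)\ge-c(\theta+h)\ge-2k^2Dp$ and $(\alpha p-1)g\ge-sg\ge-k^{3/2}z$. Moreover $z\le4Dp$. Indeed, $D\ge1/2$ and $z\le p$ if $p\le1/4$, and $z\le D$ in any case. Thus $n_A\gtrsim k^{5/2}Dp$ for large $k$.

For a mixed term $2a_{12}X_1\cdot X_2$ of a form with diagonal entries $a_{11},a_{22}$, call $a_{12}^2/(a_{11}a_{22})$ its \emph{size}. We use \eqref{bds2}, $kD\ge1/2$ and $\e(\alpha d+2)\gtrsim k(d^2/D+z)\gtrsim kD$. Up to absolute factors, the sizes of the terms in $\zeta\cdot U$, $\zeta\cdot A$, $W\cdot A$ and $U\cdot A$ are at most, respectively,
\begin{gather*}
\frac{\e}{k^2p}+\frac{g}{k\e(\alpha d+2)}\lesssim k^{-1/2},\qquad
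\frac{k\e d^2}{k^{5/2}Dp}\lesssim k^{-1/2},\\
\frac{s^2}{k^{5/2}Dp}\lesssim k^{-1/2},\qquad
\frac{h^2}{g\,k^{5/2}Dp}\lesssim k^{-1/2}.
\end{gather*}
Write $n=\alpha\theta_l-(1-s)(1+D)/2$. The second part contributes a term of size $O\big((1-s)^2/(\alpha kp)\big)=O(1/k)$.

There remain $-2\e\alpha\,\zeta\cdot W$ and $2\e\alpha\theta_l\,W\cdot U$. We have $\theta_l\le v/2$ and $d^2+2zD\ge D^2$. So the sum of their sizes is at most
\[
\frac{j}{2cD}+\frac{\theta_l\,d}{(c-1)v(d^2+2zD)}\le\frac k{c-1}\cdot\frac{j+1-s}{2j+1}.
\]
If $j\ge1/6$, the last fraction is at most $7/8$. If $j\le1/6$, then $1-s=d/D\le4j/(2j+1)\le1/2$, and the fraction is at most $1/2$. Hence, when its diagonal is normalized to $1$, the matrix of $\cQ$ has least eigenvalue at least $1-\sqrt{7/8}-O(k^{-1/4})$. The diagonal entries have positive limits as $p\to p_l$, so the limit form is covered as well.
\end{proof}

\begin{Lemma}\label{cone}
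In the cases of Lemma \ref{pos}, let $\la\in\Sigma$ and consider a nonzero solution of \eqref{int} that decays at $-\infty$. Then $\Psi(-\infty)=0$, and $\Psi$ is strictly increasing as long as $\e>0$.
\end{Lemma}

\begin{proof}
Monotonicity follows from \eqref{dPsi}. Near $-\infty$, $\theta-\theta_l$ is comparable to $e^{\rho x}$. By \eqref{count} there is one upstream exponent $\mu(\la)$ with positive real part, and it suffices to show that $2\re\mu>\rho$.

Let $\Psi_l$ be the numerator of \eqref{Psi} with coefficients frozen at $p_l$. The limit of \eqref{dPsi} gives $\Psi_l'-\rho\Psi_l>0$ for nonzero solutions of the limit system. Thus $2\re\mu\ne\rho$ on the connected set $\Sigma$. Since $\mu\to\infty$ as $\la\to+\infty$, the claim follows.
\end{proof}

\subsection{The solution behind the jump}
In the rest of this section $M>M_*$, and
\[
\Gamma=(1+|\la|/k)^{1/2}.
\]
In the next lemma $p,v,\theta$ are the values at $0-$. By \eqref{front}, the pressure behind the jump is $v$, the specific volume there is $p$, and $p>1/(2k)$.

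\begin{Lemma}\label{right}
For $\la\in\Sigma$, every solution of \eqref{int} on $x>0$ that decays at $+\infty$ satisfies
\begin{gather}
|U_+|\le|A_+|+Ck^{-1/2}\Gamma^{-1}|W_+|,\label{R1}\\
2\,W_+\cdot Y_+-\frac p2|W_+|^2+2c\theta v\,U_+\cdot V_++\frac{|Y_+|^2}{4\Gamma^2}\le0 .\label{R2}
\end{gather}
\end{Lemma}

\begin{proof}
The decaying solutions form a space of dimension two, on which $\partial_x$ is invertible. Let $\mathcal Z=-(1+\la\partial_x^{-1})$ on this space, and put $r=\sqrt{v/p}>1$. The equations become
\begin{equation}\label{Z}
\mathcal ZV=-U,\qquad \mathcal ZU=\frac W{cp}-r^2V,\qquad \mathcal ZW=-\frac Yp,\qquad \mathcal Z\zeta=-\zeta-\frac\la cW,
\end{equation}
with $Y=\zeta-\theta U$. The numbers $\nu=-1-\la/\mu$ belonging to the four exponents $\mu$ are the roots of
\begin{equation}\label{disp}
\la=cp\,\nu(1+\nu)\frac{\nu^2-\gamma r^2}{\nu^2-r^2}.
\end{equation}
For imaginary $\nu\ne0$ the right side has negative real part. So no root is imaginary when $\la\in\Sigma$. For $\la>0$ there is one root in each of $(-\infty,-r\sqrt\gamma)$, $(-r,-1)$, $(0,r)$ and $(r\sqrt\gamma,\infty)$, and the last two have $\mu<0$. By continuity, the eigenvalues $\nu_1,\nu_2$ of $\mathcal Z$ are exactly the roots with positive real part, for all $\la\in\Sigma$.

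Put $P=r^2+\nu_1\nu_2$ and $S=\nu_1+\nu_2$. The relation $(\mathcal Z-\nu_1)(\mathcal Z-\nu_2)V=0$ reads
\[
(P+S)U=PA+\frac W{cp}.
\]
We have $P\cdot S=(r^2+|\nu_2|^2)\re\nu_1+(r^2+|\nu_1|^2)\re\nu_2\ge0$. Hence $|P|,|S|\le|P+S|$, and
\[
2r|P+S|\ge|P+rS|=|r+\nu_1||r+\nu_2|\ge r\max_i|r+\nu_i| .
\]
We claim that the maximum is $\gtrsim\Gamma/\sqrt p$. For bounded $\Gamma$ this holds because it exceeds $r$. For large $\Gamma$, the substitution $\nu=\sqrt{\la/(cp)}\,\hat\nu$ turns \eqref{disp} into a quartic whose coefficients differ by $O(1/\Gamma)$ from those of $\hat\nu^4-\hat\nu^2$. So there is a root with $\hat\nu$ close to $1$, and it has $\re\nu>0$. This proves the claim, and \eqref{R1} follows because $c\sqrt p\gtrsim\sqrt k$.

For \eqref{R2}, apply $e^{-\tau\mathcal Z}$, $\tau\ge0$, to the solution, and let $\Phi(\tau)$ be the left side of \eqref{R2} for the result. Put $e_0=1/(4\Gamma^2)$ and $K=U-r^2V+W/(cp)$. By \eqref{Z},
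\begin{align*}
\frac{d\Phi}{d\tau}-\Phi={}&\frac{2\re\la}c|W|^2+\Big\{\frac2p|Y|^2-W\cdot Y+\frac p2|W|^2\Big\}\\
&+cp\theta\Big\{2\Big|K-\frac U2\Big|^2+\Big(2r^2-\frac12\Big)|U|^2\Big\}
+e_0\Big(|Y|^2+2\theta\,Y\cdot K+\frac2c\,Y\cdot\la W\Big).
\end{align*}
The first brace is at least $|Y|^2/p+p|W|^2/4$, and the second is at least $\frac32|K|^2$. Since $e_0\le1$ and $e_0|\la|\le c/3$, they absorb the last two mixed terms. Thus $e^{-\tau}\Phi$ is nondecreasing. It tends to zero, so $\Phi(0)\le0$.
\end{proof}

\subsection{High frequencies ahead of the jump}
The next bound is uniform both as $d\to0$ and as $p\to0$.

\begin{Lemma}\label{high}
There is an absolute constant $\Gamma_0$ such that, if $\la\in\Sigma$ and $\Gamma\ge\Gamma_0$, every solution of \eqref{int} that decays at $-\infty$ satisfies
\[
|U|+\sqrt p\,|V|\lesssim\frac{|W|}{k\Gamma}\qquad\text{on }x<0 .
\]
\end{Lemma}

\begin{proof}
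Let $r=\sqrt{p/v}<1$ and $\varpi=\sqrt{\la v/c}$, so that $\re\varpi\sim|\varpi|\sim\Gamma$. By \eqref{int},
\begin{equation}\label{char}
(1\mp r)(U'\pm rV')=-\la(U\pm rV)-\zeta/v .
\end{equation}
Introduce
\[
H_1=Y+\varpi W,\quad H_2=Y-\varpi W,\quad G_1=\la(U+rV)+\frac\zeta v,\quad G_2=\la(U-rV)+\frac Yv,
\]
and let $\mathcal M$ be the sum of their moduli. By \eqref{bds2}, $h+\e\lesssim kp$, $|\dot h|\lesssim k$ and $|r'|\lesssim kr$. In particular $|\zeta-Y|\lesssim k(|U|+r|V|)$. For large $\Gamma$ this gives
\begin{equation}\label{UV}
|\la|(|U|+r|V|)+|\zeta|\lesssim\mathcal M .
\end{equation}

We differentiate the new variables. In $\zeta'=Y'+(\theta U+hV)'$ we express $U'$ and $V'$ by \eqref{char}. Up to errors $O(k\mathcal M)$, we obtain
\[
H_1'=c\varpi H_1,\qquad H_2'=-c\varpi H_2,
\]
\[
G_1'=-\frac1{1-r}\Big(\la+\frac{\theta+h/r}{2v}\Big)G_1+\la W,\qquad G_2'=-\frac\la{1+r}G_2+\la W .
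\]
The coefficients of $G_1$ and $G_2$ have nonpositive real parts, and $|\la W|\lesssim k\Gamma(|H_1|+|H_2|)$. Put
\[
\Xi=2|H_2|+\delta(|G_1|+|G_2|)-|H_1|
\]
with a small absolute constant $\delta$. Since $\mathcal M\lesssim\Xi+2|H_1|$, there are absolute constants $c_1,C_1>0$ such that, for large $\Gamma$,
\[
\Xi'\le-c_1k\Gamma|H_1|+C_1k(\Xi+2|H_1|)\le C_1k\,\Xi .
\]
Moreover $|H_1|'\ge c_1k\Gamma|H_1|$ wherever $\Xi\le0$.

The same inequalities hold for the limit system at $-\infty$. That system therefore has a solution growing at least at the rate $c_1k\Gamma$, and so $\re\mu\ge c_1k\Gamma>C_1k$ for its unique unstable exponent. For our solution it follows that $e^{-C_1kx}\Xi\to0$ as $x\to-\infty$. Hence $\Xi\le0$ everywhere. Then $\mathcal M\lesssim|H_1|\le2|H_1-H_2|\lesssim\Gamma|W|$, and \eqref{UV} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{spec}}
If $M<M_*$, an eigenfunction has $\Psi(+\infty)=0$. It therefore vanishes by Lemma \ref{cone}.

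Let $M>M_*$, in case (b) or (c) of Lemma \ref{pos}. Symbols without a subscript denote values at $0-$. Lemma \ref{cone} gives $\Psi(0-)\ge0$. Subtract the numerator of $\Psi$ from \eqref{R2} and use \eqref{jump}:
\begin{equation}\label{match}
\begin{aligned}
&v|W|^2-\frac p2|W_+|^2+f(d|U|^2+p|A|^2)+2c\theta v\,U_+\cdot(U_+-A)+\frac{|Y_+|^2}{4\Gamma^2}\\
&\qquad\le-d\,(U+U_+)\cdot Y_+-d\,W\cdot(vU_++pU-A).
\end{aligned}
\end{equation}
We have $2U_+\cdot(U_+-A)\ge-\frac12|A|^2$. Also $f\ge\frac23cv^2$. In case (b) this holds because $f\ge cpv$ and $d$ is small. In case (c), $g=k^{3/2}d/2\ge cd$, so that $f\ge c(\theta+d)\ge cv^2$. Thus the fourth term in \eqref{match} is at least $-\frac34fp|A|^2$.

Put
\[
\mathcal B^2=|W|^2+fd|U|^2+fp|A|^2+\Gamma^{-2}|Y_+|^2,
\]
and let $\delta=\sqrt d$ in case (b) and $\delta=k^{-1/4}$ in case (c). In both cases $d/(fp)\lesssim\delta^2$ and $dk^{-1/2}\le\delta$. For small $\delta$, \eqref{R1} and \eqref{jump} give
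\begin{equation}\label{small}
d(|U|+|U_+|+|A|)+|W_+-W|\lesssim\delta\mathcal B .
\end{equation}
Consequently \eqref{match} implies
\[
\mathcal B^2\lesssim d(|U|+|U_+|)\,|Y_+|\le\Gamma d(|U|+|U_+|)\,\mathcal B .
\]
If $\Gamma\le\Gamma_0$, the right side is $O(\delta\mathcal B^2)$ by \eqref{small}. If $\Gamma\ge\Gamma_0$, then Lemma \ref{high}, $p>1/(2k)$ and \eqref{R1} give $\Gamma(|U|+|U_+|)\lesssim k^{-1/2}\mathcal B$. The right side is again $O(\delta\mathcal B^2)$.

Hence $\mathcal B=0$ as soon as $\delta$ is less than an absolute constant. By \eqref{small} and \eqref{jump}, all traces then vanish on both sides, and so does the solution. In case (c) the required smallness is a condition $\gamma\le\gamma_0$, with no restriction on $M$. In case (b) it holds for $M$ close to $M_*$. This proves Theorem \ref{spec}. \qed

\section{Stability Analysis}

In this section we prove Theorem \ref{cond}. We fix $\gamma>1$ and a spectrally stable profile, on which all constants may depend. Bars again denote the profile.

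\subsection{Reformed system}
Put
\[
\|f\|_\beta^2=\int_{\R_*}e^{-\beta|x|}|f|^2dx,\qquad \loc w^2=\|w\|_\beta^2+\|\zeta_x\|^2+|\tr w|^2 .
\]
For a solution in $\mathbb X(0,T)$, let $E_T=\sup_{[0,T]}E$ and
\[
\cD(t)=\|w_x\|_1^2+\|w_t\|_1^2+\|(w_{tt},\zeta_{xxx},\zeta_{txx})\|^2+\sum_{i=0}^2\loc{\partial_t^iw}^2 .
\]
We always assume that $E_T$ is small. Then $w,w_x,w_t,\sigma$ and $\sigma_t$ are uniformly $O(E_T)$, and the problem can be written as
\begin{equation}\label{ref}
w_t-Lw=\mathcal F,\qquad Bw=\mathcal G,\qquad \|\mathcal F\|+\|\mathcal F_t\|+|\mathcal G|\lesssim E_T\sqrt\cD .
\end{equation}

The first two equations of \eqref{pert} have characteristic speeds $m\pm r$, where $r=\sqrt{p/v}$. These speeds stay away from zero. The corresponding energy flux is
\[
J(\phi,\psi)=\frac m2(r^2\phi^2+\psi^2)-r^2\phi\psi .
\]
It is positive definite except behind a jump. At a jump, for a large constant $K_0$,
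\begin{equation}\label{diss}
K_0J_--J_+\ge c_0|\tr w|^2-C\big(|\zeta(0)|^2+|B_1w|^2\big).
\end{equation}
It suffices to check this for the coefficients of the profile, with $w_-=0$ and $B_1w=0$. In that case $2\psi=(1+r^2)\phi$ at $0+$. So $2J_+=\big(\frac14(1+r^2)^2-r^4\big)\phi^2$, and the coefficient is negative because $r>1$.

\begin{Proposition}[Local existence]\label{local}
There are $t_0,\delta_1,C>0$ such that admissible data with $E(0)\le\delta_1$ have a unique solution in $\mathbb X(0,t_0)$, and $E_{t_0}\le CE(0)$.
\end{Proposition}

\begin{proof}
We use the usual alternating iteration; see \cite{LYS} for free boundary problems of this type. Equip $\mathbb X(0,t_0)$ with the norm given by its definition. Suppose that $w^n$ has norm at most $\varrho$, where $\varrho\ge E(0)$, and has the prescribed values of $w,w_t,w_{tt}$ at $t=0$. For $w^0$ take any extension of these values with norm $O(E(0))$.

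First determine $\zeta^{n+1}$ from the linear transmission problem for $c\partial_t-\partial_x(v^n)^{-1}\partial_x$, with $[\zeta]=0$ and $[\zeta_x/v^n]$ prescribed. All other terms are evaluated at $w^n$. After at most two time derivatives, the source has the form $F+\tilde F_x$. Here $F$ is $O(\varrho)$ in $L^2_tL^2_x$, and $\tilde F$ is $O(\varrho)$ in $L^\infty_tL^2_x$. The traces of $\tilde F$ and the flux jump are $O(\varrho)$ in $L^2_t$. Since $|\zeta(0)|^2\le\|\zeta\|\|\zeta_x\|$, the variational estimate bounds $\partial_t^i\zeta^{n+1}$, $i\le2$, in $L^\infty_tL^2_x\cap L^2_tH^1_x$ by $CE(0)+Ct_0^{1/4}\varrho$. The equation gives $\|\zeta^{n+1}_{txx}\|\lesssim\varrho$. Integration in time then bounds $\zeta^{n+1}$ in $H^2$ and $\zeta^{n+1}_t$ in $H^1$ by $CE(0)+Ct_0^{1/4}\varrho$ as well.

Next determine $(\phi,\psi)^{n+1}$ from the first two equations. We use $\zeta_x^{n+1}$ in the source, and take the coefficients, the lower order terms and the quadratic part of the jump condition at $w^n$. By \eqref{diss}, the value of $B_1w^{n+1}$ determines the single characteristic that leaves the jump. The energy estimate for the time derivatives bounds them together with their traces, and the equations give the $x$-derivatives.

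Thus $w^{n+1}$ has norm at most $C(E(0)+t_0^{1/4}\varrho+\varrho^2)$. This is at most $\varrho$ if $\varrho=2CE(0)$ and $t_0,\delta_1$ are small. The same estimates without time derivatives show that differences contract in the norm
\[
\sup_t\|w\|+\|\zeta_x\|_{L^2_tL^2_x}+\|\tr w\|_{L^2_t}.
\]
This gives existence and uniqueness. Continuity in time of the highest derivatives follows by applying the linear theory to the limit.
\end{proof}

\begin{Proposition}[A priori estimates]\label{apriori}
There are $\delta_2,C>0$, independent of $T$, such that every solution in $\mathbb X(0,T)$ with $E_T\le\delta_2$ satisfies
\[
E_T^2+\int_0^T\cD\,dt\le CE(0)^2 .
\]
\end{Proposition}

By continuation, the two propositions give a global solution that satisfies \eqref{bound}. Moreover $w_x\in H^1(0,\infty;L^2)$ and $\sigma\in H^1(0,\infty)$. Hence $\|w_x\|\to0$ and $\sigma\to0$, and \eqref{conv} follows from the Sobolev inequality. It remains to prove Proposition \ref{apriori}.

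\subsection{A priori estimates}
We start with an estimate modulo a compact term. Let $v,p,\theta,m$ belong to a solution with $E_T$ small; the zero solution is allowed. Let $\tilde w=(\tilde\phi,\tilde\psi,\tilde\zeta)$ satisfy $[\tilde\zeta]=0$ and
\begin{equation}\label{var}
\left\{
\begin{aligned}
&\Dt\tilde\phi-\tilde\psi_x=\ell(\tilde w)\bar v'+R_1,\\
&\Dt\tilde\psi-r^2\tilde\phi_x+\tilde\zeta_x/v=\ell(\tilde w)\bar u'+R_2,\\
&c\Dt\tilde\zeta+p\tilde\psi_x-(\tilde\zeta_x/v+R_4)_x=c\,\ell(\tilde w)\bar\theta'+R_3 .
\end{aligned}\right.
\end{equation}
Assume that, for some $F(t,x)$ and $G(t)$,
\[
|R_i|\lesssim|\bar Z'||\tilde w|+|F|,\qquad |B_1\tilde w|\lesssim|G|,\qquad |[\tilde\zeta_x/v+R_4]|\lesssim|\tr\tilde w|+|G| .
\]

\begin{Lemma}\label{energy}
There are a functional $\mathcal E\sim\|\tilde w\|^2$ and an open set $I\Subset\R_*$ such that
\[
\frac{d\mathcal E}{dt}+c_0\loc{\tilde w}^2\lesssim\|\tilde w\|_{H^{-1}(I)}^2+\|F\|\|\tilde w\|+\|F\|^2+|G|^2+E_T\|\tilde w\|^2 .
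\]
\end{Lemma}

\begin{proof}
We omit the tildes. Multiply \eqref{var} by each of
\[
(r^2\phi,\psi,\zeta/\theta),\qquad (r^2\phi,\psi,0),\qquad (J_\phi,J_\psi,0).
\]
With $\eta=(r^2\phi^2+\psi^2)/2$, this gives
\begin{align}
\Big(\eta+\frac{c\zeta^2}{2\theta}\Big)_t+\Big(J+\frac{mc\zeta^2}{2\theta}+\frac{\zeta\psi}v-\frac\zeta\theta\Big(\frac{\zeta_x}v+R_4\Big)\Big)_x+\frac{\zeta_x^2}{v\theta}&=\cdots,\label{e1}\\
\eta_t+J_x&=O(|w||\zeta_x|)+\cdots,\label{e2}\\
J_t+\tfrac12\big(r^2(m\phi-\psi)^2+(m\psi-r^2\phi)^2\big)_x&=O(|w||\zeta_x|)+\cdots.\label{e3}
\end{align}
The dots stand for the terms containing $\ell(w)$, and for terms of size
\[
\big((|\bar Z'|+E_T)|w|+|F|\big)(|w|+|\zeta_x|).
\]
The flux in \eqref{e3} is positive definite, since $m\ne r$.

Let $a(x)=\exp\big(K_1\int_x^0e^{-\beta|y|}dy\big)$, except that $a=1$ behind a jump. Integrate \eqref{e1} against $a$. If there is a jump, add \eqref{e2} integrated against $(K_0-1)e^{\beta x}$ on $x<0$, and \eqref{e3} integrated against $\delta e^{-\beta x}$ on $x>0$.

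Where $\bar Z'\ne0$, we gain $-a'J\gtrsim K_1ae^{-\beta|x|}(\phi^2+\psi^2)$. For large $K_1$ this term and $a\zeta_x^2$ absorb the local errors in $(\phi,\psi)$. Behind a jump $\bar Z'=0$, and for small $\delta$ the identity \eqref{e3} gives control of $e^{-\beta x}(\phi^2+\psi^2)$. The boundary terms are
\[
K_0J_--J_++O\big(\delta|\tr w|^2+|\zeta(0)|(|\tr w|+|G|)\big),
\]
to which we apply \eqref{diss}. Finally, $|\ell(w)|\lesssim\loc w$. We obtain the asserted inequality with the $H^{-1}$ term replaced by
\[
\|\zeta\|_\beta^2+|\zeta(0)|^2+|(\varphi,w)_{L^2}|^2,
\]
where $\varphi=O(e^{-2\beta|x|})$ is a fixed function.

This expression tends to zero along any sequence that is bounded in $\loc\cdot$ and tends to zero in the sense of distributions on $\R_*$. For every $\delta'>0$ it is therefore at most $\delta'\loc w^2+C\|w\|_{H^{-1}(I)}^2$, with suitable $C$ and $I$.
\end{proof}

As usual, energy identities for the highest derivatives are justified by regularization.

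\begin{Lemma}\label{higher}
If $E_T$ is small, then
\[
E_T^2+\int_0^T\cD\,dt\lesssim E(0)^2+\sup_{[0,T]}\|w\|^2+\int_0^T\loc w^2dt .
\]
\end{Lemma}

\begin{proof}
Let $\mathcal R$ be the sum of the right side and $E_T\int_0^T\cD\,dt$. For $i=1,2$, the function $\partial_t^iw$ solves \eqref{var} with $\|F\|+|G|\lesssim E_T\sqrt\cD$. By \eqref{ref},
\[
\|\partial_t^iw\|_{H^{-1}(I)}\lesssim\loc{\partial_t^{i-1}w}+E_T\sqrt\cD .
\]
Two applications of Lemma \ref{energy} therefore give
\begin{equation}\label{time}
\sum_{i=0}^2\Big(\sup_{[0,T]}\|\partial_t^iw\|^2+\int_0^T\loc{\partial_t^iw}^2dt\Big)\lesssim\mathcal R .
\end{equation}

Since $m\neq r$, we can solve \eqref{pert} for $\phi_x,\psi_x,\zeta_{xx}$. Differentiating the result in $t$ and then in $x$, we get the pointwise bound
\begin{equation}\label{point}
|(w_x,w_{tx},w_{xx},\zeta_{txx},\zeta_{xxx})|\lesssim|(w_t,w_{tt},\zeta_x,\zeta_{tx})|+e^{-2\beta|x|}|(w,\sigma,\sigma_t)| .
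\end{equation}
Interpolation for $\zeta_x$, $\zeta_{tx}$ and the traces now gives $E\lesssim\|(w,w_t,w_{tt})\|$. Hence $E_T^2\lesssim\mathcal R$. Also, \eqref{time} and \eqref{point} bound the time integral of every term of $\cD$ by $C\mathcal R$, once the weight $e^{-\beta|x|}$ is inserted.

To remove the weight we use the compensating multipliers of \cite{SK,FM}. Let $\chi$ be a smooth function that vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. In the following identities, all terms containing $\chi'$ or derivatives of $\bar Z$ are $O(\mathcal R)$ after integration. So are the cubic terms and the terms at $t=0$ and $t=T$.

For $n=1,2$, multiply $\partial_x^n\eqref{pert}$ by $\chi^2(r^2\partial_x^n\phi,\partial_x^n\psi,\theta^{-1}\partial_x^n\zeta)$. This gives
\[
\int_0^T\|\chi\partial_x^{n+1}\zeta\|^2dt\lesssim\mathcal R .
\]
Next apply $\partial_x^{n-1}$ to the third and second equations, and multiply them by $\chi^2\partial_x^n\psi$ and $-\chi^2\partial_x^n\phi$, respectively. Move $\Dt$ onto the multiplier, integrate by parts in $x$, and use the equations for $\Dt\psi$ and $\Dt\phi$. For any $\delta>0$ we obtain
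\begin{align*}
\int_0^T\|\chi\partial_x^n\psi\|^2dt&\le\delta\int_0^T\|\chi\partial_x^n\phi\|^2dt+C_\delta\mathcal R,\\
\int_0^T\|\chi\partial_x^n\phi\|^2dt&\lesssim\int_0^T\|\chi\partial_x^n\psi\|^2dt+\mathcal R .
\end{align*}
This bounds the $x$-derivatives in $\cD$. The equations then bound $w_t,w_{tx},\phi_{tt},\psi_{tt}$ and $c\zeta_{tt}-\zeta_{txx}/v$ in $L^2_tL^2_x$. Multiply the last quantity by $\chi^2\zeta_{tt}$ and integrate by parts. Since \eqref{time} controls $\zeta_{tx}$ and $\zeta_{ttx}$, this bounds $\zeta_{tt}$, and hence $\zeta_{txx}$. Thus $\int_0^T\cD\,dt\lesssim\mathcal R$, and the term $E_T\int_0^T\cD\,dt$ can be absorbed.
\end{proof}

We turn to the estimate of $w$ itself. With $\Phi(s)=s-1-\ln s$, the relative entropy
\[
\mathcal H=\bar\theta\,\Phi(v/\bar v)+\tfrac12\psi^2+c\bar\theta\,\Phi(\theta/\bar\theta)\sim|w|^2
\]
satisfies
\begin{equation}\label{ent}
\mathcal H_t+\Big(m\mathcal H+(p-\bar p)\psi-\frac{\zeta(\zeta_x-h\phi)}{v\theta}\Big)_x+\frac{\bar\theta\zeta_x^2}{v\theta^2}
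=O(|\bar Z'|)\,|w|\,(|w|+|\zeta_x|+|\sigma|).
\end{equation}
The quadratic part of the flux is
\[
\mathcal J=\frac12\Big(\frac{\bar p}{\bar v}\phi^2+\psi^2+\frac c{\bar\theta}\zeta^2\Big)+\pi\psi-\frac{q\zeta}{\bar\theta}.
\]
Let $\mathcal S$ be the quadratic part of the right side of \eqref{ent}, with $\sigma=\ell(w)$.

Fix a small $\beta_0\in(0,\beta/2]$. For $0<K\le\infty$ let $a_K=\exp(\beta_0\min(|x|,K))$ on $x<0$, and $a_K=1$ on $x\ge0$. Define
\[
\mathcal P_K(w)=\int_{\R_*}\Big(\frac{a_K\zeta_x^2}{\bar v\bar\theta}-a_K'\mathcal J-a_K\mathcal S\Big)dx-[\mathcal J],
\]
where $[q]$ is replaced by $\frac12[\psi]-d_*\langle\pi\rangle$ in the last term. Finally, put
\[
\tn w^2=\|w\|_\beta^2+\|w_x\|_\beta^2+\|\zeta_x\|^2\gtrsim\loc w^2 .
\]
For fixed finite $K$, \eqref{ent} and \eqref{RH} give
\begin{equation}\label{ent2}
\frac d{dt}\int a_K\mathcal H\,dx+\mathcal P_K(w)\lesssim E_T\tn w^2 .
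\end{equation}
The form $\mathcal P_K$ need not be positive. The next lemma says that it is positive on functions that are nearly stationary.

\begin{Lemma}\label{steady}
There is $K<\infty$ such that, for all $w\in\mathbb Y$,
\[
K^{-1}\tn w^2\le\mathcal P_K(w)+K\big(\|Lw\|_\beta^2+|Bw|^2\big).
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: a stationary limit.} Split $\mathcal P_K=\mathcal P_K^0+\mathcal P_K^1$, where $\mathcal P_K^0$ consists of the first two terms of the integral, with the coefficients of $\mathcal J$ frozen at the upstream state. That state is supersonic, so the part of $\mathcal J$ without $q$ is positive definite there. For small $\beta_0$, the integrand of $\mathcal P_K^0$ is thus comparable to $a_K\zeta_x^2+|a_K'||w|^2$, uniformly in $K$. The form $\mathcal P^1_K$ consists of trace terms and of an integral with integrand $O(e^{-3\beta|x|/2})|w|(|w|+|\zeta_x|+|\ell(w)|)$.

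Suppose that the inequality fails for each $K=n$, for some $w_n$ with $\tn{w_n}=1$. Since $\mathcal P_n(w_n)$ is bounded below, $\|Lw_n\|_\beta+|Bw_n|\to0$. A subsequence converges weakly to some $w$. The convergence is strong for the traces and in $L^2(e^{-3\beta|x|/2}dx)$, so $\mathcal P_n^1(w_n)\to\mathcal P_\infty^1(w)$. The third component of $w_n$ is bounded in $H^2$ near $0\pm$, so $B_2w_n\to B_2w$. By lower semicontinuity,
\begin{equation}\label{lim}
Lw=0,\qquad Bw=0,\qquad \mathcal P_\infty^0(w)<\infty,\qquad \mathcal P_\infty(w)\le0 .
\end{equation}

\emph{Step 2: the limit is zero.} Let $\sigma=\ell(w)$ and $z=\bar p-p_l$. Integrating the equations from $-\infty$ and using the jump conditions, we find on all of $\R_*$
\begin{equation}\label{flux}
\psi-\phi=\sigma z,\qquad \psi+\pi=-\sigma z,\qquad q-c\zeta-\bar p\psi=\sigma\Big(\frac{z^2}2-c(\bar\theta-\theta_l)\Big).
\end{equation}
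The first two relations give $\zeta=-\sigma z-d\psi$. The third is then a scalar linear equation for $\zeta$. With $\Delta=p_r-p_l$ and $d_r=v_r-p_r$, its coefficient tends to $-kv_r\Delta/d_r\ne0$ at $+\infty$. Since $\zeta_x\in L^2$, the function $w$ has a limit at $+\infty$, and $q\to0$.

By \eqref{h} and \eqref{flux}, this limit satisfies $c\zeta+p_r\psi=\sigma p_l\Delta$. Hence
\[
\psi=\sigma\Delta\,b,\qquad \zeta=-\sigma\Delta(1+d_rb),\qquad b:=\frac{c+p_l}{k\Delta}>1 .
\]
Substituting into $\mathcal J$, we get
\[
2\mathcal J(+\infty)=\sigma^2\Delta^2\Big(-1-2b+\frac{(1+d_rb)\Delta}{\theta_r}\Big).
\]
The bracket is negative. This is clear if $1+d_rb\le0$. Otherwise $\Delta/\theta_r<1/v_r$ shows that it is less than $(p_r-b)/v_r<0$.

On the other hand, the quadratic part of \eqref{ent} reads $\mathcal J_x+\zeta_x^2/(\bar v\bar\theta)=\mathcal S$ for our stationary solution. Therefore $\mathcal P_\infty(w)=-\mathcal J(+\infty)$, and \eqref{lim} forces $\sigma=0$. By \eqref{flux}, $w$ is then a multiple of $\bar Z'$ where $\bar Z'\ne0$. For a smooth profile, $\ell(w)=0$ gives $w=0$. If there is a jump, the coefficient $-kv_r\Delta/d_r$ is positive, so $w=0$ behind it. Then $[\zeta]=0$ gives $w=0$ everywhere.

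\emph{Step 3: conclusion.} Now $\mathcal P_n^1(w_n)\to0$. Hence $\mathcal P_n^0(w_n)\to0$, and $\|\partial_x\zeta_n\|\to0$. The first two components of $Lw_n$ then give $\|\partial_xw_n\|_\beta\to0$. Finally, Hardy's inequality $\|f\|_\beta\lesssim\|f\|_{L^2(-1,1)}+\|f_x\|_\beta$ gives $\tn{w_n}\to0$, a contradiction.
\end{proof}

Since $Lw=w_t-\mathcal F$ and $Bw=\mathcal G$, Lemma \ref{steady} and \eqref{ent2} yield
\[
\sup_{[0,T]}\|w\|^2+\int_0^T\loc w^2dt\lesssim E(0)^2+\int_0^T\big(\|w_t\|_\beta^2+E_T\cD\big)dt .
\]
Together with Lemma \ref{higher}, this gives
\begin{equation}\label{almost}
E_T^2+\int_0^T\cD\,dt\lesssim E(0)^2+\int_0^T\|w_t\|_\beta^2dt .
\end{equation}
Spectral stability has not been used so far. We need it only for the last term, through the following rough resolvent bound.

\begin{Lemma}\label{res}
For $\la\in\Sigma$, $F\in L^2$ and $G\in\mathbb C^2$, the problem $(\la-L)w=F$, $Bw=G$ has a unique solution $w\in\mathbb Y$. It is analytic in $\la$, and
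\[
\|w\|_\beta\lesssim\Lambda\,(\|F\|+|G|),\qquad \Lambda:=(|\la|+|\la|^{-1})^2 .
\]
\end{Lemma}

\begin{proof}
Omit for a moment the rank one term $\ell(w)\bar Z'$. By \eqref{count}, the solutions decaying at $-\infty$ form a space of dimension one. Those decaying at $+\infty$ form a space of dimension three for a smooth profile, where there are four matching conditions. They form a space of dimension two behind a jump, where there are three conditions. So the problem is Fredholm of index zero. By spectral stability it is invertible, and its inverse is analytic. It remains to prove the bound for large and for small $|\la|$.

By \eqref{SK}, $|(\la-L_\infty(i\xi))^{-1}|\lesssim1+\xi^{-2}$. When $|\xi|$ is less than a small multiple of $\min(1,|\la|)$, this matrix is $O(1/|\la|)$. Thus $(\la-L_\infty)^{-1}$ has norm $O(1+|\la|^{-2})$ on $L^2(\R)$. Apply this to $w$ multiplied by a cutoff supported near either end. The error terms are exponentially localized, and the equations give
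\[
|w_x|+|\zeta_{xx}|\lesssim(1+|\la|)|w|+|\zeta_x|+|F|+|\ell(w)||\bar Z'| .
\]
We obtain
\begin{equation}\label{far}
\|w\|\lesssim\Lambda\,(\loc w+\|F\|).
\end{equation}

Apply Lemma \ref{energy}, with the coefficients of the profile, to the real and imaginary parts of $e^{\la t}w$. The sum of the two energies is nondecreasing in $t$. With \eqref{far}, this gives
\[
\loc w\lesssim\|w\|_{H^{-1}(I)}+\Lambda(\|F\|+|G|).
\]
Since $|\la|\|w\|_{H^{-1}(I)}\lesssim\loc w+\|F\|$, the bound follows for large $|\la|$.

The linear version of \eqref{ent} gives $\mathcal P_K(w)\lesssim\|F\|\|w\|+|G|\loc w$, where $\mathcal P_K$ is extended as a Hermitian form. By Lemma \ref{steady} and \eqref{far},
\[
\tn w^2\lesssim|\la|^2\|w\|_\beta^2+\Lambda^2(\|F\|+|G|)^2 .
\]
This proves the bound for small $|\la|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $\chi(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge t_0$. Put $\tilde w=\chi w$, $F=\tilde w_t-L\tilde w$ and $G=B\tilde w$. By \eqref{ref} and Proposition \ref{local},
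\begin{equation}\label{force}
\int_0^T(\|F\|^2+|G|^2)\,dt\lesssim E(0)^2+E_T^2\int_0^T\cD\,dt .
\end{equation}
Extend $\tilde w$ beyond $T$ to a function in $H^2(0,\infty;L^2)\cap L^2(0,\infty;\mathbb Y)$ with compact support in time, and define $F$ and $G$ for $t>T$ by the same formulas. If $\mathrm R(\la)$ is the solution operator of Lemma \ref{res}, the Laplace transforms satisfy $\hat{\tilde w}=\mathrm R(\la)(\hat F,\hat G)$.

For $0<\delta<1$ let
\[
\Theta_\delta(\la)=\la\Big(\frac\la{\la+\delta}\Big)^2\frac1{(1+\delta\la)^3}.
\]
On $\re\la>0$ we have $|\Theta_\delta|\Lambda\le C_\delta$ and $|\la-\Theta_\delta|\le2\delta+3\delta|\la|^2\le3\delta|1+\la|^2$. Write
\[
\la\hat{\tilde w}=\Theta_\delta(\la)\mathrm R(\la)(\hat F,\hat G)+\frac{\la-\Theta_\delta(\la)}{(1+\la)^2}\,(1+\la)^2\hat{\tilde w}.
\]
Both multipliers, $\Theta_\delta\mathrm R$ and $(\la-\Theta_\delta)/(1+\la)^2$, are bounded and analytic in the right half-plane. By the Paley--Wiener theorem they define bounded operators on $L^2(0,\infty)$ whose output on $(0,T)$ depends only on the input on $(0,T)$. Hence
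\[
\int_0^T\|\tilde w_t\|_\beta^2dt\le C_\delta\int_0^T(\|F\|^2+|G|^2)\,dt+C\delta^2\int_0^T\|(1+\partial_t)^2\tilde w\|_\beta^2dt .
\]
Using \eqref{force}, and Proposition \ref{local} on $[0,t_0]$, we conclude that
\[
\int_0^T\|w_t\|_\beta^2dt\le C_\delta E(0)^2+\big(C\delta^2+C_\delta E_T^2\big)\int_0^T\cD\,dt .
\]
Insert this into \eqref{almost}, and choose first $\delta$ and then $\delta_2$ small. This proves Proposition \ref{apriori}, and with it Theorems \ref{cond} and \ref{main}.
\end{proof}

\end{document}
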